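\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ko}{\mathcal{K}^n_o}
\newcommand{\Koo}{\mathcal{K}^n_{(o)}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tP}{\widetilde{\Psi}_{m,q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[The $L_p$ centro-sectional Minkowski problem for $p>0$]{The $L_p$ centro-sectional Minkowski problem\\ for positive $p$ and real $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"or\"oczky, Liu and You proved that if $p>1$, $q>0$ and $p\neq mq$, then the $L_p$ centro-sectional Minkowski problem for $m$-dimensional sections is solvable for every finite measure that is not concentrated on a closed hemisphere. We show that among all $p>0$ and $q\in\R$ with $p\neq mq$, this holds if and only if either $p\neq 1$, or $m=1$ and $q<1$. For $\max\{0,mq\}<p<1$, we characterize the $L_p$ centro-sectional measures completely. We also find the exact range of $p>1$ in which the origin must be an interior point of a solution, and prove a uniqueness theorem for $p>\max\{1,mq\}$.
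\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find all exponents $p>0$ and $q\in\R$ for which the existence theorem of B\"or\"oczky, Liu, You \cite{BLY26} on the $L_p$ centro-sectional Minkowski problem remains true. We assume neither symmetry nor regularity.

Throughout, $n\geq 2$ and $m\in\{1,\ldots,n-1\}$. The origin of $\R^n$ is $o$, the unit ball $B^n$ has volume $\omega_n$, and $\HH^k$ is the $k$-dimensional Hausdorff measure. Let $\Ko$ be the family of convex bodies (compact convex sets with interior points) containing $o$, and let $\Koo$ consist of those with $o\in\inte K$. For $K\in\Ko$, we denote the support function by $h_K$, the radial function by $\varrho_K$ and the surface area measure by $S_K$. The exterior unit normal $\nu_K$ is defined on the set $\partial'K$ of regular boundary points. We also need the normal cone at the origin and the corresponding part of the boundary,
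$$
N_K=\{z\in\R^n:\langle z,x\rangle\leq 0\ \ \forall x\in K\},\qquad
\Xi_K=\{x\in\partial'K:\langle x,\nu_K(x)\rangle=0\}.
$$
Our reference for convexity is Schneider \cite{Sch14}.

The $L_p$ Minkowski problem of Lutwak \cite{Lut93} prescribes the measure $h_K^{1-p}\,dS_K$. For $p>1$, it was solved by Chou, Wang \cite{ChW06} and Hug, Lutwak, Yang, Zhang \cite{HLYZ05}. For $0<p<1$, Chen, Li, Zhu \cite{CLZ17} found a solution $K\in\Ko$ for every measure not concentrated on a great subsphere; see also Zhu \cite{Zhu15}, B\"or\"oczky, Trinh \cite{BoT17} and Bianchi, B\"or\"oczky, Colesanti, Yang \cite{BBCY19}. In both ranges the origin is allowed to lie on $\partial K$. The $L_p$ dual Minkowski problem of Lutwak, Yang, Zhang \cite{LYZ18}, based on Huang, Lutwak, Yang, Zhang \cite{HLYZ16}, was treated for $p>0$ by Huang, Zhao \cite{HuZ18}, B\"or\"oczky, Fodor \cite{BoF19}, Chen, Li \cite{ChL21} and Lu, Pu \cite{LuP21}.

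The measures studied here are non-local. We write $d\xi$ for integration with respect to the Haar probability measure $\nu_{n,m}$ on the Grassmannian ${\rm G}(n,m)$, and similarly for other Grassmannians. For $u\in S^{n-1}$, let
$$
\mathcal{R}_m^*F(u)=\frac{m\omega_m}{n\omega_n}\int_{{\rm G}(u^\bot,m-1)}F(\zeta+\R u)\,d\zeta
$$
be the dual Radon transform, extended to $\R^n\setminus\{o\}$ as a $0$-homogeneous function. We set
$$
V_K(\xi)=\HH^m(K\cap\xi),\qquad W_K=\mathcal{R}_m^*\big(V_K^{q-1}\big),\qquad
\tP(K)=\int_{{\rm G}(n,m)}V_K^q\,d\xi,
$$
where $\tP$ will be used only for $q>0$. The $L_p$ centro-sectional measure of $K\in\Ko$ is defined in \cite{BLY26} by
\begin{equation}
\label{def}
\tA_{m,q,p}(K,\eta)=\int_{\nu_K^{-1}(\eta)}\langle x,\nu_K(x)\rangle^{1-p}\,\|x\|^{m-n}\,W_K(x)\,d\HH^{n-1}(x)
\end{equation}
for Borel $\eta\subset S^{n-1}$. If $p<1$, then the integrand is zero on $\Xi_K$; if $p=1$, then its first factor is $1$; and if $p>1$, then one requires $\HH^{n-1}(\Xi_K)=0$. The measure is homogeneous of degree $mq-p$ in $K$. For $p=0$, it is the centro-sectional measure $\tA_{m,q}(K,\cdot)$ of Cai, Leng, Wu, Xi \cite{CLWX26}. The Minkowski problem with $p=0$ is studied in \cite{CLWX25,CLWX26,JiZ26,You26}.

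\medskip
\noindent{\bf $L_p$ centro-sectional Minkowski problem.} {\it Given $p>0$, $q\in\R$ and a non-zero finite Borel measure $\mu$ on $S^{n-1}$, find $K\in\Ko$ such that}
\begin{align}
\label{sol-small}
&\tA_{m,q,p}(K,\cdot)=\mu &&\mbox{if }p\leq 1,\\
\label{sol-large}
&\HH^{n-1}(\Xi_K)=0\mbox{ \ and \ }d\tA_{m,q}(K,\cdot)=h_K^p\,d\mu&&\mbox{if }p>1.
\end{align}

We call such a $K$ a \emph{solution} for $\mu$. Equation \eqref{sol-small} is the formulation used in \cite{CLZ17,BBCY19} for the $L_p$ Minkowski problem, and \eqref{sol-large} is that of \cite{BLY26}. The latter says that $\tA_{m,q,p}(K,\cdot)$ is the restriction of $\mu$ to $\{h_K>0\}$; in particular, it is finite.

According to \cite[Theorem~1.1]{BLY26}, if $p>1$, $q>0$ and $p\neq mq$, then a solution exists exactly when $\mu$ is not concentrated on a closed hemisphere. The other pairs $(p,q)$ with $p>0$ are covered there only for even measures. Our main result is the following.

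\begin{theorem}
\label{main}
Let $p>0$ and $q\in\R$ with $p\neq mq$. There is a solution for every finite Borel measure $\mu$ not concentrated on a closed hemisphere if and only if either $p\neq 1$, or $m=1$ and $q<1$. More precisely:
\begin{enumerate}
\item[(i)] If $p>1$, or if $p=m=1$ and $q<1$, then a solution exists if and only if $\mu$ is not concentrated on a closed hemisphere.
\item[(ii)] If $0<p<1$, then a solution exists whenever $\mu$ is not concentrated on a great subsphere.
\item[(iii)] If $p=1$, and $m\geq 2$ or $q>1$, then there is a discrete measure, not concentrated on a closed hemisphere, that has no solution.
\end{enumerate}
\end{theorem}

For $p<1$, the measure $\tA_{m,q,p}(K,\cdot)$ may be concentrated on a great subsphere. If in addition $p>mq$, then we can say exactly which measures occur.

\begin{theorem}
\label{character}
Let $0<p<1$ and $mq<p$. Let $\mu$ be a non-zero finite Borel measure on $S^{n-1}$, and let $d=\dim\lin\supp\mu$.
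\begin{enumerate}
\item[(i)] If $(m-1)q\leq-2$, then a solution exists if and only if $(n-d)(1-q)<m$.
\item[(ii)] If $(m-1)q>-2$, then a solution exists if and only if neither of the following holds:
\begin{itemize}
\item $\supp\mu$ is a pair of antipodal points;
\item $m=n-1$, $(m-1)q\leq -1$ and $\supp\mu$ is a great circle.
\end{itemize}
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item If $0\leq mq<p<1$, then a pair of antipodal points is the only obstruction. The same answer was conjectured in \cite{BBCY19} for the $L_p$ Minkowski problem, where it is false by Saroglou \cite{Sar21}.
\item The solutions that we construct for Theorem~\ref{character} have the origin on their boundary.
\item If $0<p<\min\{1,mq\}$, then we obtain a solution unless the positive hull $\pos\supp\mu$ is a proper linear subspace (Proposition~\ref{degree}). We do not decide the solvability for these remaining measures. For $m=1$ and $q=n$, this is the $L_p$ Minkowski problem for them. We also do not describe the solvable measures in Theorem~\ref{main} (iii), and we do not treat $p\leq 0$.
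\end{itemize}

For $m\geq 2$, it is shown in \cite{BLY26} that $p\geq m$ forces the origin into the interior of a solution. This bound turns out to be optimal only if $q\geq 1$. The exact threshold is
$$
p_*=\max\{1,q\}\mbox{ \ if }m=1,\qquad p_*=1+\frac{m-1}{\max\{1,2-q\}}\mbox{ \ if }m\geq 2.
$$

\begin{theorem}
\label{interior}
Let $q\in\R$. If $p\geq p_*$, then every solution $K$ for a finite Borel measure $\mu$ satisfies $K\in\Koo$ and $\tA_{m,q,p}(K,\cdot)=\mu$. If $1<p<p_*$, then some $\mu$ has a solution $K$ with $o\in\partial'K$.
\end{theorem}

Uniqueness in $\Koo$ is proved in \cite{BLY26} for $p>mq$ if $q\geq 1$, and for $p\geq m$ if $q<1$. We extend this as follows.

\begin{theorem}
\label{unique}
Let $q\in\R$ and $p>\max\{1,mq\}$. Every finite Borel measure not concentrated on a closed hemisphere has exactly one solution $K$ with $\dim N_K\leq m$. The map $K\mapsto\tA_{m,q,p}(K,\cdot)$ is injective on $\Koo$, and it maps $\Koo$ onto the set of these measures if and only if $p\geq p_*$.
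\end{theorem}

As in \cite{ChW06,BoF19,BLY26}, we start from a variational problem, and the difficulty is the position of the origin. If $p<1$, then a maximizer may have $h_K=0$ on a set of positive $\mu$-measure. For $mq<p<1$, we prevent this by maximizing inside a cone whose polar has a carefully chosen dimension. Cones with apex at the origin were used in a different way in \cite{BoT17,BBCY19}. For $p<\min\{1,mq\}$, we combine a decay estimate for $\tA_{m,q}$ with a degree argument. A deformation was earlier combined with a topological obstruction by Guang, Li, Wang \cite{GLW22}, for the $L_p$ Minkowski problem with $p<-n$.

Sections~\ref{secGrass} and \ref{secMeasure} contain the estimates that we need. The variational problem is studied in Section~\ref{secExtremal}, and the degree argument is given in Section~\ref{secDegree}. Theorems~\ref{interior} and \ref{unique} are proved in Section~\ref{secOrigin}, and Theorems~\ref{main} and \ref{character} in Section~\ref{secProof}.

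\section{Some estimates on the Grassmannian}
\label{secGrass}

We write $a\lesssim b$ if $a\leq\gamma b$ for a constant $\gamma>0$ depending only on the data fixed in the argument at hand. The orthogonal projection onto a subspace $E$ is $\Pi_E$, and $N^*$ is the polar of a cone $N$. All cones are closed and convex. A cone is \emph{pointed} if it contains no line. It is \emph{circular} if it is of the form $\{x\in E:\langle x,v\rangle\geq\theta\|x\|\}$ for a subspace $E$, a unit vector $v\in E$ and $0<\theta<1$.

For $v\in S^{n-1}$, the variable $\|\Pi_\xi v\|^2$ has the Beta$(\frac m2,\frac{n-m}2)$ distribution. Hence
\begin{equation}
\label{beta}
\nu_{n,m}(\{\xi:\|\Pi_\xi v\|\leq t\})\lesssim t^m.
\end{equation}
For $\zeta\in{\rm G}(e_n^\bot,m)$ and $g\in\zeta$, let $\xi(\zeta,g)=\{y+\langle g,y\rangle e_n:y\in\zeta\}$. This subspace satisfies $\|\Pi_\xi e_n\|^2=\|g\|^2/(1+\|g\|^2)$, so the Beta distribution and the invariance under $O(e_n^\bot)$ give
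\begin{equation}
\label{chart}
d\xi=\gamma_{n,m}(1+\|g\|^2)^{-n/2}\,dg\,d\zeta.
\end{equation}
The duality of the Radon transform and polar coordinates yield, for non-negative Borel functions $F$ and $f$,
\begin{equation}
\label{duality}
\int_{{\rm G}(n,m)}F(\xi)\int_\xi f\,d\HH^m\,d\xi=\int_{\R^n}f(x)\|x\|^{m-n}\mathcal{R}_m^*F(x)\,dx.
\end{equation}
In particular, a Lebesgue null set meets almost every $\xi$ in an $\HH^m$-null set.

If $K$ is a closed convex set with interior points and $o\in K$, then separation gives
$$
\UU_K:=\{\xi:\xi\cap\inte K\neq\emptyset\}=\{\xi:\xi^\bot\cap N_K=\{o\}\}.
$$
This set has full measure if $\dim N_K\leq m$. As $\partial K$ is a null set, $V_K=0$ almost everywhere outside $\UU_K$.

\begin{lemma}
\label{cones}
If $N\subsetneq N'$ are pointed cones and $\dim N'>m$, then $\UU_{N^*}\setminus\UU_{(N')^*}$ has positive measure.
\end{lemma}
\begin{proof}
Take $v\in(\relint N')\setminus N$. Since $N'$ is pointed, $\R v\cap N=\{o\}$. Hence there is a linear hyperplane $H\ni v$ with $H\cap N=\{o\}$ and $N'\not\subset H$. As $n-\dim N'\leq n-m-1$, there is an $(n-m)$-dimensional subspace $\eta\subset H$ with $v\in\eta$ and $\eta+\lin N'=\R^n$. Every subspace close to $\eta$ meets $N$ only in $o$, and it meets $\relint N'$ by transversality. The orthogonal complements of these subspaces form the required set.
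\end{proof}

The next lemma is the source of the numerical conditions in Theorem~\ref{character}.

\begin{lemma}
\label{moments}
Let $q<0$, let $N$ be a pointed cone of dimension $k\geq 1$, and let $I(N)=\int_{\UU_{N^*}}V_{N^*\cap B^n}^q\,d\xi$.
\begin{enumerate}
\item[(i)] If $k\leq m$, then $I(N)<\infty$ if and only if $(k-1)(1-q)<m$.
\item[(ii)] If $k>m$ and $I(N)<\infty$, then $(m-1)q>-2$. Conversely, if $k>m$, $k\geq n-1$, $N$ is circular and $(m-1)q>-2$, then $I(N)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=\lin N$ and $V=V_{N^*\cap B^n}$. Then $N^*=C+E^\bot$, where $C=N^*\cap E$ is a pointed cone of dimension $k$.

(i) Let $\sigma=\min\{\|\Pi_\xi v\|:v\in E\cap S^{n-1}\}$, which is positive for almost all $\xi$. Write $\xi$ as the orthogonal sum of $\xi\cap E^\bot$ and $\xi_1$. The isomorphism $\Pi_E:\xi_1\to E$ has norm at most $1$ and least singular value $\sigma$, so its Jacobian is at most $\sigma$. The preimage of $C\cap\frac{\sigma}2B^n$ therefore lies in $\frac12B^n$ and has $k$-volume $\gtrsim\sigma^{k-1}$. Adding $\xi\cap E^\bot\cap\frac12B^n$, we get $V(\xi)\gtrsim\sigma^{k-1}$. Applying \eqref{beta} to a $t$-net of $E\cap S^{n-1}$ gives $\nu_{n,m}(\{\sigma\leq t\})\lesssim t^{m-k+1}$. Thus $I(N)<\infty$ if $m-k+1+(k-1)q>0$, which is the stated inequality.

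For the converse, choose orthonormal coordinates such that $e_n\in\relint N$ and $E=\lin\{e_1,\ldots,e_{k-1},e_n\}$. With $x'=(x_1,\ldots,x_{k-1})$, we have $x_n\leq-\gamma\|x'\|$ on $N^*$ for some $\gamma>0$. Consider the graphs $\xi$ of linear maps on $\lin\{e_1,\ldots,e_m\}$ with coefficients in $[-1,1]$ whose last coordinate $x_n=\sum_{i\leq m}g_ix_i$ satisfies $\|(g_1,\ldots,g_{k-1})\|\leq\gamma/2$ and $\|(g_k,\ldots,g_m)\|\leq t$. Their measure is of order $t^{m-k+1}$. On $\xi\cap N^*\cap B^n$ we have $\|x'\|\leq 2t/\gamma$, so $V(\xi)\lesssim t^{k-1}$. If $I(N)<\infty$, then the integral of $V^q$ over these graphs tends to zero with $t$. Hence $m-k+1+(k-1)q>0$.

(ii) If $m=1$, then $V\geq 1$ on $\UU_{N^*}$, so let $m\geq 2$. Now let $\sigma$ be the least singular value of $\Pi_E|_\xi$. By $O(E)$-invariance, $\eta=\Pi_E\xi$ is uniformly distributed on ${\rm G}(E,m)$ and independent of $\sigma$. The Jacobian of $\Pi_E|_\xi$ lies in $[\sigma^m,\sigma]$, so
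$$
\sigma^{m-1}\HH^m(C\cap B^n\cap\eta)\leq V(\xi)\leq\sigma^{-m}\HH^m(C\cap B^n\cap\eta).
$$
If $k=n$, then $\sigma=1$. If $E=w^\bot$ for a unit vector $w$, then $\sigma=\|\Pi_{\xi^\bot}w\|$ and $n-m\geq 2$, so $\sigma^{(m-1)q}$ is integrable for $(m-1)q>-2$ by \eqref{beta}. Both claims thus reduce to the same claims for the sections of $C$ in $E$.

Let the $(k-1)$-dimensional convex body $M$ be a base of $C$. The map $\eta\mapsto\eta\cap{\rm aff}\,M$ is a diffeomorphism near the compact set of subspaces meeting $M$. So we have to decide whether
$$
J(M)=\int_{F\cap\relint M\neq\emptyset}\HH^{m-1}(F\cap M)^q\,dF
$$
is finite, where $dF$ is the motion invariant measure on the $(m-1)$-flats of ${\rm aff}\,M$. If $M$ is a ball, then a section at depth $t$ has volume of order $t^{(m-1)/2}$, and so $J(M)<\infty$ for $(m-1)q>-2$.

Finally, let $(m-1)q\leq-2$ and let $M$ be arbitrary. The measure $dF$ is obtained by choosing first an $m$-flat and then a hyperplane in it \cite[Section~7.1]{ScW08}. Hence it suffices to prove $J(M)=\infty$ for convex bodies $M\subset\R^m$. By Alexandrov's theorem on second derivatives, for almost every unit vector $u$ there are $x\in\partial M$ and $a>0$ with $h_M(v)\leq\langle x,v\rangle+a\|v-u\|^2$ for all unit $v$. This says that $M$ lies in the ball of radius $2a$ that has exterior normal $u$ at $x$. The section orthogonal to $u$ at depth $t$ then has volume $O(t^{(m-1)/2})$, and the integral over $t$ diverges.
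\end{proof}

\section{On the centro-sectional measure near the origin}
\label{secMeasure}

Let $K\in\Ko$. For almost every $x\in\inte K$, the ray from $o$ through $x$ leaves $K$ at a point of $\partial'K\setminus\Xi_K$. Let $\alpha_K(x)$ be the unit normal at that point. By \eqref{def}, \eqref{duality} and the cone volume formula, any non-negative Borel function $f$ satisfies (cf. \cite[Section~3]{BLY26})
\begin{align}
\label{sections}
\int_{S^{n-1}}f\,d\tA_{m,q}(K,\cdot)&=m\int_{\UU_K}V_K(\xi)^{q-1}\int_{K\cap\xi}f\circ\alpha_K\,d\HH^m\,d\xi,\\
\label{total}
\tA_{m,q}(K,S^{n-1})&=m\int_{\UU_K}V_K^q\,d\xi.
\end{align}
We record four basic facts.

\begin{enumerate}
\item[(F1)] The measure $\tA_{m,q}(K,\cdot)$ has the same null sets as the restriction of $S_K$ to $\{h_K>0\}$. Thus a solution satisfies $\supp S_K\subset\supp\mu\cup N_K$, and even $\supp S_K\subset\supp\mu$ if $\HH^{n-1}(\Xi_K)=0$. In the latter case, $\mu$ is not concentrated on a closed hemisphere.

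\item[(F2)] Let $x_0+rB^n\subset K\subset RB^n$. If $q\leq 1$ or $m\geq 2$, then $W_K\gtrsim 1$, with a constant depending on $n,m,q,r,R$. For $q\leq 1$, this holds because $V_K$ is bounded. For $q>1$ and $m\geq 2$, it holds because a fixed proportion of the subspaces through any given line meet $x_0+\frac r2B^n$.

\item[(F3)] We have $t\,\Xi_K\subset\Xi_K$ for $0<t\leq 1$. If $f$ is positive and homogeneous of degree $1-n$, then $\int_{t\Xi_K}f\,d\HH^{n-1}$ does not depend on $t$. Letting $t\to 0$, we see that it is infinite unless $\HH^{n-1}(\Xi_K)=0$. In particular, if $p=m=1$, then every solution has $\HH^{n-1}(\Xi_K)=0$.

\item[(F4)] Let $q>0$. Then $\tP$ is continuous on the compact convex sets containing $o$, and it vanishes exactly on those with empty interior. Moreover, $\tA_{m,q}(K,\cdot)$ is weakly continuous on $\Ko$ (cf. \cite[Proposition~3.7]{BLY26}). Indeed, if $K_\ell\to K$ and $f$ is continuous, then $\mathbf{1}_{K_\ell}\cdot f\circ\alpha_{K_\ell}\to\mathbf{1}_K\cdot f\circ\alpha_K$ almost everywhere, and the integrand of the outer integral in \eqref{sections} is at most $V_{K_\ell}^q\max|f|$ in absolute value.
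\end{enumerate}

Next we extend the variational formula of \cite{HLYZ16,CLWX26} to bodies that have the origin on the boundary.

\begin{lemma}
\label{variation}
Let $q\in\R$, and let $K\in\Ko$ satisfy $\tA_{m,q}(K,S^{n-1})<\infty$. For $f\in C(S^{n-1})$, let $K_t=\{x:\langle x,v\rangle\leq h_K(v)e^{tf(v)}\ \forall v\in S^{n-1}\}$. Then
$$
\left.\frac{d}{dt}\right|_{t=0}\int_{\UU_K}\int_{V_K(\xi)}^{V_{K_t}(\xi)}s^{q-1}\,ds\,d\xi=\int_{S^{n-1}}f\,d\tA_{m,q}(K,\cdot).
$$
\end{lemma}
\begin{proof}
With $a=\max|f|$, we have $e^{-a|t|}K\subset K_t\subset e^{a|t|}K$. If $u\in S^{n-1}\cap\inte N_K^*$, then $h_K>0$ on the closed hemisphere centered at $u$, and $1/\varrho_{K_t}(u)$ is the maximum of $e^{-tf(v)}\langle u,v\rangle/h_K(v)$ over this hemisphere. For $t=0$ and almost every such $u$, the only maximum point is $v=\nu_K(\varrho_K(u)u)$. Hence the derivative of $\log\varrho_{K_t}(u)$ at $t=0$ is $f(v)$. It follows that for almost every $\xi\in\UU_K$, the derivative of $V_{K_t}(\xi)$ is $m\int_{K\cap\xi}f\circ\alpha_K\,d\HH^m$. The difference quotients of the inner integral in the lemma are bounded by a multiple of $V_K^q$, so \eqref{sections}, \eqref{total} and dominated convergence finish the proof.
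\end{proof}

For $q<1$, the weight $W_K$ may be unbounded when $o\in\partial K$. The following estimate replaces a pointwise bound.

\begin{prop}
\label{decay}
Let $q>0$, $0<\beta<\min\{1,mq\}$ and $0<r<R$. There is a constant $\gamma$, depending on $n,m,q,\beta,r,R$, such that if $K\in\Ko$ and $x_0+rB^n\subset K\subset RB^n$, then
$$
\tA_{m,q}(K,\{h_K\leq\varepsilon\})\leq\gamma\,\varepsilon^\beta\qquad\mbox{for all }\varepsilon>0.
$$
\end{prop}
\begin{proof}
If $q>1$, then $\tA_{m,q}(K,\cdot)\lesssim\tA_{m,1}(K,\cdot)$, so we assume $q\leq 1$. For $\rho=2^{-i}R$, $i\geq 0$, and $w\in\{\pm e_1,\ldots,\pm e_n\}$, let
$$
X=\left\{x\in\partial'K:\ 0<\langle x,\nu_K(x)\rangle\leq\varepsilon,\ \ \|x\|\leq\rho,\ \ \langle x,w\rangle\geq\frac{\rho}{2\sqrt n}\right\}.
$$
These sets cover the relevant part of $\partial'K$. Let $a(X)$ be the contribution of $X$ to \eqref{def} with $p=0$. It suffices to prove
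\begin{equation}
\label{piece}
a(X)\lesssim\min\{1,\varepsilon/\rho\}\,\rho^{mq},
\end{equation}
because the right side is at most $\varepsilon^\beta\rho^{mq-\beta}$, which is summable over $i$.

Let $D=\{\lambda x:x\in X,\ \frac12<\lambda\leq 1\}$ and $L=\{x\in K\cap\rho B^n:\langle x,w\rangle\geq 0\}$. Since $D\subset L\subset K$ and $q\leq 1$, the formula behind \eqref{sections} gives
\begin{equation}
\label{piece1}
a(X)\leq 2m\int_{\{V_L>0\}}V_L(\xi)^{q-1}\HH^m(D\cap\xi)\,d\xi\leq 2m\tP(L)\lesssim\rho^{mq}.
\end{equation}
Set $\tau=2\sqrt n\,\varepsilon/(r\rho)$. By \eqref{piece1}, we may assume that $R\tau\leq\frac14$. The linear map
$$
Tx=(1+R\tau)x-\tau\langle x,w\rangle x_0
$$
satisfies $\|T-{\rm id}\|\leq 2R\tau$. We claim that $L'=T^{-1}L$ is contained in $L\setminus D$.

Let $Tx\in L$. The number $\langle Tx,w\rangle$ is $\langle x,w\rangle$ times a factor that is at least $1$, so $0\leq\langle x,w\rangle\leq\rho$. Then $x$ is a convex combination of the points $Tx$ and $R^{-1}\langle x,w\rangle x_0$ of $K\cap\rho B^n$. Hence $L'\subset L$. Next, let $x\in X$, $v=\nu_K(x)$ and $h=h_K(v)\in(0,\varepsilon]$. From $\langle x_0,v\rangle\leq h-r$ we get
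$$
\langle Tx,v\rangle\geq h+\tau r\langle x,w\rangle\geq h+\varepsilon\geq 2h.
$$
Thus $T(\lambda x)\notin K$ for $\lambda>\frac12$, and the claim follows.

The Jacobian of $T$ on any $\xi$ and the Jacobian of the action of $T$ on ${\rm G}(n,m)$ are both $1+O(\tau)$. Therefore $\tP(L')=(1+O(\tau))\tP(L)$. By the claim, the first inequality in \eqref{piece1} and the concavity of $s^q$,
$$
a(X)\leq\frac{2m}q\left(\tP(L)-\tP(L')\right)\lesssim\tau\rho^{mq},
$$
which proves \eqref{piece}.
\end{proof}

\section{An extremal problem in a cone}
\label{secExtremal}

We say that a cone $C$ with interior points is \emph{admissible} for $\mu$ if for every non-zero $x\in C$ there is a $v\in\supp\mu$ with $\langle x,v\rangle>0$. For $p>0$, compactness then gives
\begin{equation}
\label{admissible}
\int_{S^{n-1}}\max\{\langle x,v\rangle,0\}^p\,d\mu(v)\gtrsim\|x\|^p\qquad\mbox{for }x\in C.
\end{equation}
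The cone $\R^n$ is admissible exactly when $\mu$ is not concentrated on a closed hemisphere.

For a compact convex set $K$ with $o\in K\subset C$, let $\Phi_C(K)\in[0,\infty)$ be the power mean of order $mq$ of the function $V_K^{1/m}$ over $\UU_C$, with respect to the normalized Haar measure. For $q=0$, this is the geometric mean. The functional $\Phi_C$ is increasing and $1$-homogeneous, and it vanishes if $\inte K=\emptyset$. It is upper semicontinuous by Fatou's lemma, because $K\mapsto V_K(\xi)$ is upper semicontinuous for each $\xi$.

\begin{prop}
\label{extremal}
Let $p>0$ and $q\in\R$. Let $C$ be admissible for a finite Borel measure $\mu$, and assume $\Phi_C(C\cap B^n)>0$. Then there are $K\in\Ko$ with $K\subset C$ and $\lambda>0$ such that
\begin{equation}
\label{Euler}
d\tA_{m,q}(K,\cdot)=\lambda h_K^p\,d\mu,
\end{equation}
and the following hold.
\begin{enumerate}
\item[(i)] If $p>mq$, then $N_K=C^*$ or $\dim N_K\leq m$.
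\item[(ii)] If $C=\R^n$, and either $p>1$, or $p=m=1$ and $q\leq 1$, then $\HH^{n-1}(\Xi_K)=0$.
\end{enumerate}
If $p\neq mq$, then one can take $\lambda=1$.
\end{prop}
\begin{proof}
By \eqref{admissible}, the compact convex sets with $o\in K\subset C$ and $\int h_K^p\,d\mu\leq 1$ form a compact family. Let $K$ maximize $\Phi_C$ on it. Then $\Phi_C(K)>0$, so $K\in\Ko$ and $\int h_K^p\,d\mu=1$. If $q\leq 0$, then $\Phi_C(K)>0$ also shows that $\UU_C\setminus\UU_K$ is a null set. By \eqref{total}, $\lambda=\tA_{m,q}(K,S^{n-1})$ is positive and finite.

The bodies $K_t$ of Lemma~\ref{variation} lie in $C$ and satisfy $h_{K_t}\leq h_Ke^{tf}$. Hence
$$
t\mapsto\log\Phi_C(K_t)-\frac1p\log\int_{S^{n-1}}h_K^pe^{ptf}\,d\mu
$$
is maximal at $t=0$. Its derivative there is $\lambda^{-1}\int f\,d\tA_{m,q}(K,\cdot)-\int fh_K^p\,d\mu$, which proves \eqref{Euler}.

For (i) and (ii), we compare $K$ with $L_t=\conv(K\cup(C\cap tB^n))$ for small $t>0$. As $\int h_{L_t}^p\,d\mu\leq 1+t^p\mu(S^{n-1})$, maximality gives $\Phi_C(L_t)\leq(1+O(t^p))\Phi_C(K)$. Equivalently,
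\begin{equation}
\label{gain}
G(t):=\int_{\UU_C}\int_{V_K(\xi)}^{V_{L_t}(\xi)}s^{q-1}\,ds\,d\xi\lesssim t^p.
\end{equation}

(i) Since $C^*\subset N_K$, by Lemma~\ref{cones} it is enough to show that $\UU_C\setminus\UU_K$ is a null set. We have seen this for $q\leq 0$. For $0<mq<p$, it follows by letting $t\to 0$ in \eqref{gain} and in
$$
G(t)\geq\frac{t^{mq}}q\int_{\UU_C\setminus\UU_K}V_{C\cap B^n}^q\,d\xi.
$$

(ii) Let $b=q$ if $m=1<q$, and let $b=m$ otherwise. We claim that
\begin{equation}
\label{gain-below}
G(t)\gtrsim\int_{L_t\setminus K}\|x\|^{b-n}\,dx.
\end{equation}
If $q\leq 1$, then the inner integral in \eqref{gain} is $\gtrsim V_{L_t}-V_K$. If $q>1$ and $m\geq 2$, then it is at least $V_K^{q-1}(V_{L_t}-V_K)$, and (F2) is available. If $m=1<q$, then it is at least $\int_{\xi\cap(L_t\setminus K)}\|x\|^{q-1}\,d\HH^1$, as one sees by extending the chord $K\cap\xi$ one end at a time. In each case, \eqref{duality} yields \eqref{gain-below}.

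Let $Y=\frac12\Xi_K\subset\Xi_K$. For $y\in Y$ and $0<s\leq t/2$, the point $y+s\nu_K(y)$ lies in $\frac12K+\frac t2B^n\subset L_t$. Its distance from $K$ is $s$, and its nearest point in $K$ is $y$. Since the nearest point map is $1$-Lipschitz, the coarea formula for the distance from $K$ gives
$$
G(t)\gtrsim\int_0^{t/2}\int_Y\|y+s\nu_K(y)\|^{b-n}\,d\HH^{n-1}(y)\,ds.
$$
By \eqref{gain} and Fatou's lemma, $\int_Y\|y\|^{b-n}\,d\HH^{n-1}$ is zero if $p>1$ and finite if $p=1$. In the second case $b=1$, and (F3) applies. Thus $\HH^{n-1}(\Xi_K)=0$.

Finally, if $p\neq mq$, then a suitable dilate of $K$ satisfies \eqref{Euler} with $\lambda=1$.
\end{proof}

\section{A degree argument for $p<\min\{1,mq\}$}
\label{secDegree}

In this range we look for a critical point that need not be a maximizer.

\begin{prop}
\label{degree}
Let $0<p<\min\{1,mq\}$, and let $\mu$ be a non-zero finite Borel measure such that $\pos\supp\mu$ is not a proper linear subspace of $\R^n$. Then $\mu=\tA_{m,q,p}(K,\cdot)$ for some $K\in\Ko$.
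\end{prop}
\begin{proof}
By homogeneity, we may assume $\mu(S^{n-1})=1$. Fix $\beta$ with $p<\beta<\min\{1,mq\}$.

\medskip\noindent{\bf Step 1.} \emph{There are an admissible cone $C$, a subspace $E$ with $C+E=C$, and a linear projection $\pi$ onto $E$ such that}
\begin{equation}
\label{pi}
\langle\pi x,v\rangle\leq\langle x,v\rangle\qquad\mbox{for }x\in C\mbox{ and }v\in\supp\mu.
\end{equation}
If $\pos\supp\mu=\R^n$, take $C=E=\R^n$. Otherwise, $E_\mu=\lin\supp\mu$ contains an $e\neq o$ with $\langle e,v\rangle\geq 0$ on $\supp\mu$. The vector $w=\int v\,d\mu(v)$ satisfies $\langle e,w\rangle>0$, and we take
$$
C=\{x:\langle x,w\rangle\geq\|\Pi_{E_\mu^\bot}x\|\},\qquad E=E_\mu\cap w^\bot,\qquad
\pi x=\Pi_{E_\mu}x-\frac{\langle x,w\rangle}{\langle e,w\rangle}\,e.
$$
Then \eqref{pi} is clear. If $x\in C$ and $\langle x,v\rangle\leq 0$ on $\supp\mu$, then $\langle x,w\rangle=0$. So $x$ lies in $E_\mu$ and is orthogonal to $\supp\mu$, whence $x=o$. Thus $C$ is admissible.

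Let $\mu_\ell\to\mu$ weakly, where the $\mu_\ell$ are probability measures with finite support in $\supp\mu$. By \eqref{admissible} and equicontinuity, we may assume that, for some $R>0$ and all $\ell$,
\begin{equation}
\label{radius}
\int_{S^{n-1}}\max\{\langle x,v\rangle,0\}^p\,d\mu_\ell(v)\geq R^{-p}\|x\|^p\qquad\mbox{for }x\in C.
\end{equation}

\noindent{\bf Step 2.} \emph{The discrete problem.} Fix $\ell$, and write $\mu_\ell=\sum_{i=1}^ka_i\delta_{v_i}$ with $a_i>0$ and distinct $v_i$. For $s\in(0,\infty)^k$, let
$$
P(s)=\{x\in C:\langle x,v_i\rangle\leq(s_i/a_i)^{1/p}\ \ \forall i\},\qquad
b_i(s)=\frac{\tA_{m,q}(P(s),\{v_i\})}{m\tP(P(s))}.
$$
The $b_i$ are continuous by (F4), and $\sum_ib_i=1$. For $u\in S^{n-1}\cap\inte C$, the value $\varrho_{P(s)}(u)$ is the minimum of $(s_i/a_i)^{1/p}/\langle u,v_i\rangle$ over the $i$ with $\langle u,v_i\rangle>0$, and the minimizing index is unique for almost all $u$. Arguing as in Lemma~\ref{variation}, we see that $F(s)=\log\tP(P(s))$ is of class $C^1$, with $\partial_iF=\frac{mq}p\,b_i/s_i$. On the open simplex $\Delta=\{s\in(0,\infty)^k:\sum_i s_i=1\}$ this gives
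\begin{equation}
\label{ascent}
\langle\nabla F(s),b(s)-s\rangle=\frac{mq}p\sum_{i=1}^k\frac{(b_i(s)-s_i)^2}{s_i}.
\end{equation}
By \eqref{radius}, $P(s)\subset RB^n$ for $s\in\Delta$.

The body $Q=\{x\in C:\langle x,v_i\rangle\leq 1\ \forall i\}$ satisfies $C\cap B^n\subset Q\subset RB^n$. Let $Q_0=Q\cap E$. For $z\in\relint Q_0$, define $\kappa(z)>0$ and $s(z)\in\Delta$ by
$$
s_i(z)=\kappa(z)^pa_i(1-\langle z,v_i\rangle)^p.
$$
Then $P(s(z))=\kappa(z)(Q-z)$. Hence $\kappa$ is bounded, and $\min_is_i(z)\to 0$ as $z$ approaches the relative boundary of $Q_0$. Also $\kappa\geq 1/(1+R)$, so $P(s(z))$ contains a ball whose radius is independent of $z$ and $\ell$. By (F4) and the Blaschke selection theorem, there are $\psi,r>0$, independent of $\ell$, such that
$$
\mathcal{S}=\{s\in\Delta:\tP(P(s))\geq\psi\}
$$
contains every $s(z)$, and $P(s)$ contains a ball of radius $r$ for every $s\in\mathcal{S}$.

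\medskip\noindent{\bf Step 3.} \emph{There is an $s\in\mathcal{S}$ with $b(s)=s$.}
For $s\in\mathcal{S}$, Proposition~\ref{decay} gives $b_i(s)\lesssim(s_i/a_i)^{\beta/p}$. The centroid $c(s)$ of $P(s)$ satisfies $\langle c(s),v_i\rangle\leq(s_i/a_i)^{1/p}-\frac{2r}{n+1}$. Using $\beta>p$ and \eqref{pi}, we find an $\varepsilon>0$, depending on $\ell$, such that
\begin{equation}
\label{small}
b_i(s)\leq s_i\mbox{ \ and \ }\langle\pi c(s),v_i\rangle<0\qquad\mbox{if }s\in\mathcal{S}\mbox{ and }s_i\leq\varepsilon.
\end{equation}
Let $\mathcal{S}_\varepsilon=\{s\in\mathcal{S}:\min_is_i\leq\varepsilon\}$. Choose a continuous $\chi:\Delta\to[0,1]$ with $\chi=0$ where $\min_is_i\leq\varepsilon/2$, and $\chi=1$ where $\min_is_i\geq\varepsilon$.

Suppose that $b(s)\neq s$ on $\mathcal{S}$. Then \eqref{ascent} has a positive lower bound on the compact set $\{s\in\mathcal{S}:\min_is_i\geq\varepsilon/2\}$. So for a small $\tau\in(0,1)$ and some $\delta>0$, the continuous map
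$$
\Gamma(s)=s+\tau\chi(s)(b(s)-s)\in\Delta
$$
satisfies $F(\Gamma(s))\geq F(s)+\delta\chi(s)$ on $\mathcal{S}$. Thus $\Gamma(\mathcal{S})\subset\mathcal{S}$, and $\Gamma(\mathcal{S}_\varepsilon)\subset\mathcal{S}_\varepsilon$ by \eqref{small}. As $F$ is bounded on $\mathcal{S}$, some iterate $\Gamma^j$ maps $\mathcal{S}$ into $\mathcal{S}_\varepsilon$. By \eqref{small}, the continuous map
$$
\relint Q_0\ni z\mapsto\pi c(\Gamma^j(s(z)))\in E
$$
has no zero. This is absurd if $E=\{o\}$. Otherwise, let $z_0=\pi c_Q$, where $c_Q$ is the centroid of $Q$. We have $z_0\in\relint Q_0$ by \eqref{pi}. Near the relative boundary of $Q_0$, the point $s(z)$ is fixed by $\Gamma$, so our map equals $\kappa(z)(z_0-z)$ there. Its Brouwer degree is therefore $\pm1$, and it has a zero. This contradiction completes Step~3.

\medskip\noindent{\bf Step 4.} \emph{Passing to the limit.}
Let $P_\ell=P(s)$ for the $s$ of Step~3. Since $b_i(s)>0$, each $v_i$ is the normal of a facet of $P_\ell$, and so $a_ih_{P_\ell}(v_i)^p=s_i>0$. Hence
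$$
d\tA_{m,q}(P_\ell,\cdot)=m\tP(P_\ell)\,h_{P_\ell}^p\,d\mu_\ell.
$$
A subsequence of $P_\ell$ tends to some $K\in\Ko$, and (F4) gives \eqref{Euler} with $\lambda=m\tP(K)$. Splitting $\{0<h_{P_\ell}\leq t\}$ into dyadic level sets and using Proposition~\ref{decay}, we obtain $\mu_\ell(\{h_{P_\ell}\leq t\})\lesssim t^{\beta-p}$, uniformly in $\ell$. Therefore
$$
\mu(\{h_K<t/2\})\leq\liminf_{\ell\to\infty}\mu_\ell(\{h_{P_\ell}\leq t\})\lesssim t^{\beta-p}
$$
along the subsequence, and $\mu(\{h_K=0\})=0$. It follows that $\tA_{m,q,p}(K,\cdot)=\lambda\mu$, and a dilate of $K$ is a solution.
\end{proof}

\section{The position of the origin, and the proofs of Theorems~\ref{interior} and \ref{unique}}
\label{secOrigin}

\begin{prop}
\label{forced}
Let $q\in\R$ and $p\geq p_*$. If $K\in\Ko$ satisfies $\HH^{n-1}(\Xi_K)=0$ and $\tA_{m,q,p}(K,S^{n-1})<\infty$, then $K\in\Koo$.
\end{prop}
\begin{proof}
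Suppose that $o\in\partial K$. The cases $m=1$ and $q\geq 1$ are in \cite[Proposition~4.7]{BLY26}, and we recall the argument. On $\partial'K\setminus\Xi_K$, the weight $W_K(x)$ is a multiple of $\|x\|^{q-1}$ if $m=1$, and $W_K\gtrsim 1$ if $m\geq 2$. As $\langle x,\nu_K(x)\rangle\leq\|x\|$, the integrand in \eqref{def} is $\gtrsim\|x\|^{1-n}$, which is not integrable on $\partial K$.

From now on, $m\geq 2$, $q<1$ and
\begin{equation}
\label{threshold}
(p-1)(2-q)\geq m-1.
\end{equation}
The point of $\conv(N_K\cap S^{n-1})$ nearest to $o$ lies in $N_K\cap(-\inte N_K^*)$. So we may choose coordinates with $-e_n\in N_K$ and $e_n\in\inte N_K^*$. The convex function $\varphi(z)=\inf\{t:z+te_n\in K\}\in[0,\infty]$ on $e_n^\bot$ vanishes at $o$, and it is $\kappa$-Lipschitz on $\{\|z\|\leq\sigma\}$ for some $\kappa,\sigma>0$. For $\|z\|<\sigma$, let
$$
H(z)=\langle z,\nabla\varphi(z)\rangle-\varphi(z).
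$$
For almost every such $z$, the point $x=z+\varphi(z)e_n$ satisfies $0<\langle x,\nu_K(x)\rangle\leq H(z)\leq\kappa\|z\|$.

\medskip\noindent{\bf Step 1.} \emph{Two finite integrals.} For $\zeta\in{\rm G}(e_n^\bot,m)$, we write $|\cdot|$ for the volume in $\zeta$, and set $D=\{z\in\zeta:\|z\|<\sigma\}$ and
$$
Q_g=\{y\in\zeta:\varphi(y)\leq\langle g,y\rangle\},\qquad
G_z=\{g\in\zeta:\langle g,z\rangle=\varphi(z),\ \|g\|\leq 2\kappa\}.
$$
We claim that almost every $\zeta$ satisfies
\begin{align}
\label{first}
\int_DH(z)^{1-p}\,dz&<\infty,\\
\label{second}
\int_D\frac{H(z)^{1-p}}{\|z\|}\int_{G_z}|Q_g|^{q-1}\,d\HH^{m-1}(g)\,dz&<\infty.
\end{align}
By \eqref{def} and (F2), $H^{1-p}\|z\|^{m-n}$ is integrable on $\{z\in e_n^\bot:\|z\|<\sigma\}$. So \eqref{first} follows from \eqref{duality} in $e_n^\bot$ (or directly, if $m=n-1$).

For \eqref{second}, we apply \eqref{sections} to $f=h_K^{-p}$, and keep only the subspaces $\xi=\xi(\zeta,g)$ with $\|g\|\leq 2\kappa$; see \eqref{chart}. They satisfy $V_K(\xi)\lesssim|Q_g|$. For almost every $\zeta$ and unit vector $u\in\zeta$, the function $r\mapsto\varphi(ru)/r$ is locally Lipschitz and strictly increasing on $(0,\sigma)$, with derivative $H(ru)/r^2$. If $g\in G_{ru}$, then the ray of $\xi$ over $u$ leaves $K$ at $ru+\varphi(ru)e_n$. In polar coordinates on $\zeta$, the direction $u$ thus contributes at least $r^mH(ru)^{-p}$ to $m\int_{K\cap\xi}f\circ\alpha_K\,d\HH^m$. We interchange the integrations over $u$ and $g$, and substitute $\langle g,u\rangle=\varphi(ru)/r$. This shows that the integral over $\zeta$ of the expression in \eqref{second} is $\lesssim\tA_{m,q,p}(K,S^{n-1})$, proving the claim.

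We fix a $\zeta$ for which \eqref{first} and \eqref{second} hold and $H$ is defined and positive almost everywhere on $D$, and we restrict $\varphi$ to $\zeta$. The function
$$
\Lambda(\varepsilon)=\int_{\{z\in D:\,H(z)\leq\varepsilon\}}H^{1-p}\,dz
$$
is positive for $\varepsilon>0$, and it tends to zero with $\varepsilon$.

\medskip\noindent{\bf Step 2.} \emph{A lower bound for the inner integral in \eqref{second}.} Let $z\in D$ with $h=H(z)\in(0,1]$. Set
$$
g_0=\frac{\varphi(z)}{\varphi(z)+h}\nabla\varphi(z),\qquad\psi=\varphi-\langle g_0,\cdot\rangle,\qquad Z=\{y\in\zeta:\psi(y)\leq h\}.
$$
Then $\psi(o)=\psi(z)=0$. Also $\psi\geq-h$, because $\psi$ is a convex combination of $\varphi\geq 0$ and $\varphi-\langle\nabla\varphi(z),\cdot\rangle\geq-h$. The convex body $Z\subset\zeta$ contains $z$ and the ball of radius $h/(2\kappa)$ around $o$. Let
$$
G'=\{g'\in\zeta\cap z^\bot:|\langle g',y\rangle|\leq h/2\ \ \forall y\in Z\}.
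$$
Every $g'\in G'$ has norm at most $\kappa$, so $g_0+G'\subset G_z$. If $h<\psi(y)<\infty$, then $hy/\psi(y)\in Z$, and so $\langle g',y\rangle\leq\psi(y)/2$. Hence $Q_{g_0+g'}\subset Z$.

Let $M=\Pi_{z^\bot}Z$, so that $|Z|\geq\|z\|\,\HH^{m-1}(M)/m$. The set $G'$ contains $h/2$ times the polar of $M-M$ in $\zeta\cap z^\bot$. The Rogers--Shephard inequality and Mahler's lower bound for the volume product give $\HH^{m-1}(G')\gtrsim h^{m-1}/\HH^{m-1}(M)$. Therefore
\begin{equation}
\label{inner}
\frac1{\|z\|}\int_{G_z}|Q_g|^{q-1}\,d\HH^{m-1}(g)\gtrsim h^{m-1}|Z|^{q-2}.
\end{equation}

Let $K\subset RB^n$ and $0<t\leq t_0=\min\{\frac13,\frac{\sigma}{2R}\}$. For almost every $y\in Z$, convexity yields
$$
H(ty)=\langle ty,\nabla\psi(ty)\rangle-\psi(ty)\leq\frac{t\psi(y)-\psi(ty)}{1-t}\leq\frac{1+t}{1-t}\,h\leq(1+3t)h.
$$
It follows that $t^m|Z|\leq(2h)^{p-1}\Lambda((1+3t)h)$. By \eqref{threshold} and $h\leq 1$, the right side of \eqref{inner} is thus $\gtrsim\left(t^{-m}\Lambda((1+3t)h)\right)^{q-2}$.

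\medskip\noindent{\bf Step 3.} \emph{Iteration.} Inserting this bound into \eqref{second}, we obtain
$$
\Lambda(\varepsilon)\lesssim\left(t^{-m}\Lambda((1+3t)\varepsilon)\right)^{2-q}\qquad\mbox{for }0<\varepsilon\leq 1\mbox{ and }0<t\leq t_0.
$$
As $2-q>1$, De Giorgi's iteration applies. Let $\varepsilon_{i+1}=\varepsilon_i/(1+3t_02^{-i})$, which decreases to some $\varepsilon_\infty>0$. With $y_i=\Lambda(\varepsilon_i)$ and $a=2^{m(2-q)}$, we have $y_{i+1}\leq\gamma a^iy_i^{2-q}$, where $\gamma$ is independent of $\varepsilon_0\in(0,1]$. Choose $\varepsilon_0$ so small that $\gamma y_0^{1-q}\leq a^{-1/(1-q)}$. Induction gives $y_i\leq y_0a^{-i/(1-q)}$. Hence $\Lambda(\varepsilon_\infty)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interior}]
The first statement follows from Proposition~\ref{forced}, together with (F3) if $p=m=1$. Let $1<p<p_*$, and consider
$$
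K=\{x\in B^n:x_n\geq\|x'\|^a\},
$$
where
\begin{align*}
x'&=(x_1,\ldots,x_{n-1}),\quad 1<a<\tfrac{q-1}{p-1}&&\mbox{if }m=1,\\
x'&=(x_1,\ldots,x_{m-1}),\quad\max\{1,2-q\}<a<\tfrac{m-1}{p-1}&&\mbox{if }m\geq 2.
\end{align*}
Then $o\in\partial'K$ and $\HH^{n-1}(\Xi_K)=0$. On the spherical part of $\partial K$ we have $\langle x,\nu_K(x)\rangle=1$, and on the rest $\langle x,\nu_K(x)\rangle\gtrsim\|x'\|^a$. We only need to show that $\mu=\tA_{m,q,p}(K,\cdot)$ is finite. For $m=1$, this holds because $\|z\|^{a(1-p)+q-n}$ is locally integrable on $\R^{n-1}$.

For $m\geq 2$, the function $\|z'\|^{a(1-p)}\|z\|^{m-n}$ is locally integrable on $\R^{n-1}$, so it suffices to show that $W_K$ is bounded. This is clear if $q\geq 1$. Let $q<1$, and let $t=\|\Pi_\xi e_n\|>0$. If $r$ is a small constant multiple of $t^{1/(a-1)}$, then $K\cap\xi$ contains the $m$-ball of radius $r$ centered at $2r\,\Pi_\xi e_n/t$. It also contains $o$ and a unit vector $w$ with $w'=o$ and $w_n\geq 0$. Hence
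$$
V_K(\xi)^{q-1}\lesssim t^{-(m-1)(1-q)/(a-1)},
$$
where $(1-q)/(a-1)<1$. If $\xi=\zeta+\R u$ with $\zeta\in{\rm G}(u^\bot,m-1)$, then $t\geq\|\Pi_\zeta e\|$ for a unit vector $e\in u^\bot$ with $e_n\in\lin\{u,e\}$. Thus \eqref{beta} in $u^\bot$ bounds $W_K(u)$ independently of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
A solution with $\dim N_K\leq m$ is provided by Proposition~\ref{extremal} with $C=\R^n$. Let $K$ and $L$ be two such solutions. Then $\UU_K$ and $\UU_L$ have full measure, and if $m=1$, then $K,L\in\Koo$ by Theorem~\ref{interior}.

An $\HH^{n-1}$-null subset of $\R^n\setminus\{o\}$ meets almost every $\xi$ in an $\HH^{m-1}$-null set. Indeed, away from the origin, a ball of radius $r$ is met with probability $O(r^{n-m})$. So for almost every $\xi$, almost every point $x$ of the relative boundary of $K\cap\xi$ lies in $\partial'K\setminus\Xi_K$. At such a point, let $\nu=\nu_K(x)$, and let $\nu'=\Pi_\xi\nu/\|\Pi_\xi\nu\|$ be the normal of the section. The function $f=h_L/h_K$ satisfies
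$$
f(\nu)\langle x,\nu'\rangle=h_L(\nu)/\|\Pi_\xi\nu\|\geq h_{L\cap\xi}(\nu').
$$
Integrating over the relative boundary and using Minkowski's first inequality in $\xi$, we get $\int_{K\cap\xi}f\circ\alpha_K\,d\HH^m\geq V_K^{1-1/m}V_L^{1/m}$. With $s=p/m$, Jensen's inequality gives
\begin{equation}
\label{Jensen}
\int_{K\cap\xi}(f\circ\alpha_K)^p\,d\HH^m\geq V_K^{1-s}V_L^s.
\end{equation}
By \eqref{sections} and \eqref{total},
$$
m\int V_L^q\,d\xi=\int h_L^p\,d\mu\geq\int_{\{h_K>0\}}f^p\,d\tA_{m,q}(K,\cdot)\geq m\int V_K^{q-s}V_L^s\,d\xi,
$$
and all terms are finite. Adding the same inequality with $K$ and $L$ interchanged, we obtain
$$
\int(V_K^s-V_L^s)(V_K^{q-s}-V_L^{q-s})\,d\xi\geq 0.
$$
Since $s>0>q-s$, this forces $V_K=V_L$ almost everywhere. So equality holds in \eqref{Jensen} for almost every $\xi$. As $p>1$, we conclude that $f\circ\alpha_K=1$ almost everywhere. By (F1), $h_L=h_K$ on $\supp S_K$, and hence $L\subset K$. By symmetry, $K=L$.

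The injectivity on $\Koo$ follows. If $p\geq p_*$, then the solution lies in $\Koo$ by Theorem~\ref{interior}. If $p<p_*$, then the example in Theorem~\ref{interior} has $\dim N_K=1$, so its measure has no solution in $\Koo$.
\end{proof}

\section{The proofs of Theorems~\ref{main} and \ref{character}}
\label{secProof}

\begin{proof}[Proof of Theorem~\ref{character}]
Let $E_\mu=\lin\supp\mu$, and let $j$ be the largest $k\in\{1,\ldots,m\}$ with $(k-1)(1-q)<m$. Then $j=m$ exactly when $(m-1)q>-1$, and $j\geq m-1$ if $(m-1)q>-2$. For $q<0$, the inequality $(n-d)(1-q)<m$ is equivalent to $n-d+1\leq j$. Any $K\in\Ko$ lies in a dilate of $N_K^*\cap B^n$. So if $\tA_{m,q}(K,\cdot)$ is finite, then \eqref{total} and Lemma~\ref{moments} show that
\begin{equation}
\label{dimension}
\mbox{either \ }\dim N_K\leq j,\mbox{ \ or \ }\dim N_K>m\mbox{ and }(m-1)q>-2.
\end{equation}
For $q\geq 0$, this statement is trivial.

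\medskip\noindent{\bf Necessity.} Let $K$ be a solution. We may assume $d<n$. We have $\mu(N_K\cap S^{n-1})=0$ by \eqref{sol-small}, and $N_K+E_\mu=\R^n$ by (F1). The projection of $\relint N_K$ onto $E_\mu^\bot$ is therefore all of $E_\mu^\bot$, so $E_\mu$ meets $\relint N_K$. The common points are non-zero, because $N_K\neq\{o\}$ is pointed. Hence $\supp\mu$ is not a pair of antipodal points, and
$$
\dim N_K\geq n-d+1.
$$
If $(m-1)q\leq-2$, then \eqref{dimension} gives $n-d+1\leq j$. If $m=n-1$, $(m-1)q\leq-1$ and $d=2$, then $j<n-1$, so \eqref{dimension} gives $\dim N_K=n$. Thus $N_K$ contains an open arc of the circle $E_\mu\cap S^{n-1}$, and $\supp\mu$ is not the whole circle.

\medskip\noindent{\bf Sufficiency.} We claim that it is enough to find a pointed cone $N$ such that $C=N^*$ is admissible and one of the following holds:
\begin{enumerate}
\item[(A)] $\dim N=j$ and $\mu(S^{n-1}\cap\lin N)=0$;
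\item[(B)] $(m-1)q>-2$, $N$ is circular, $\dim N\geq\max\{m+1,n-1\}$ and $\mu(S^{n-1}\cap N)=0$.
\end{enumerate}
In both cases $\Phi_C(C\cap B^n)>0$. This is obvious for $q>0$, it is Lemma~\ref{moments} for $q<0$, and for $q=0$ it follows from that lemma with a negative exponent close to $0$. Proposition~\ref{extremal} gives a body $K\subset C$ with $d\tA_{m,q}(K,\cdot)=h_K^p\,d\mu$, such that $N_K=N$ or $\dim N_K\leq m$. Note that $N\subset N_K$. In case (B), we get $N_K=N$. In case (A), \eqref{dimension} gives $\dim N_K\leq j$, so $N_K\subset\lin N$. In either case $\mu(\{h_K=0\})=0$, and $K$ is a solution.

If $n-d+1\leq j$, then there is a cone of type (A). Indeed, choose linearly independent $v_1,\ldots,v_{n-j+1}\in\supp\mu$. The tuples $(w_1,\ldots,w_j)$ with
$$
o\in\inte\conv\{v_1,\ldots,v_{n-j+1},w_1,\ldots,w_j\}
$$
form a non-empty open set. As $j<n$, Fubini's theorem shows that $\lin\{w_1,\ldots,w_j\}$ carries no $\mu$-mass for almost every tuple. Take $N=\pos\{w_1,\ldots,w_j\}$. This proves (i).

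For (ii), let $(m-1)q>-2$, and assume that neither exception occurs.

Suppose first that $\supp\mu\neq E_\mu\cap S^{n-1}$. Then there is a unit vector $v\in\pos\supp\mu$ with $-v\notin\supp\mu$. Otherwise $\supp\mu$ would be symmetric, its positive hull would be $E_\mu$, and it would contain all of $E_\mu\cap S^{n-1}$. A narrow $n$-dimensional circular cone $N$ around $-v$ is of type (B), and $N^*$ is admissible because $\langle x,v\rangle>0$ on $N^*\setminus\{o\}$.

Now let $\supp\mu=E_\mu\cap S^{n-1}$, so that $d\geq 2$. If $m\leq n-2$, then choose $w\notin E_\mu^\bot$ with $\mu(S^{n-1}\cap w^\bot)=0$, and let $N$ be a circular cone spanning $w^\bot$ whose axis lies in $E_\mu\cap w^\bot$. Then $N+E_\mu=\R^n$, so $N^*$ is admissible and $N$ is of type (B). If $m=n-1$, then either $(m-1)q>-1$ and $j=n-1$, or $d\geq 3$ and $j\geq n-2$. In both cases $n-d+1\leq j$, so there is a cone of type (A).
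\end{proof}

It remains to find the obstruction for $p=1$.

\begin{prop}
\label{p-one}
If $m\geq 2$ or $q>1$, then there is a discrete measure $\mu$, not concentrated on a closed hemisphere, such that $\mu\neq\tA_{m,q,1}(K,\cdot)$ for all $K\in\Ko$.
\end{prop}
\begin{proof}
For $p=1$, the integrand in \eqref{def} is positive almost everywhere. So if $\mu=\tA_{m,q,1}(K,\cdot)$ has finite support, then $K$ is a polytope whose facet normals are the points of $\supp\mu$. We fix the support, and show that the weights obey a non-trivial restriction. The implied constants below do not depend on the weights.

\medskip\noindent{\bf Case 1.} \emph{$m\geq 2$ and $q\geq 1$, or $m=1$ and $q>1$.}

Let $\supp\mu$ consist of the normals $v_0,\ldots,v_n$ of a regular simplex. After rescaling $K$ and $\mu$, the body $K$ is a regular simplex of edge length $1$, with facets $F_i$. If $m\geq 2$, then $1\lesssim W_K\lesssim 1$ by (F2), and so $1\lesssim\mu(\{v_i\})\lesssim 1$ for all $i$.

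If $m=1$, then $h_i=h_K(v_i)>0$ by (F3), and $\|x\|^{q-1}\lesssim W_K(x)\lesssim 1$ on $\partial K$. Thus $\mu(\{v_i\})\gtrsim 1$ for all $i$. Let $h_0$ be the least of the $h_i$, and let $i\neq 0$. If $x\in F_i$ and $\langle x,v_0\rangle\leq-h_0$, then $-x\notin\inte K$, so $V_K(\R x)\leq 2\|x\|$. These points contribute $\lesssim\int_{F_i}\|x\|^{q-n}\,d\HH^{n-1}\lesssim 1$ to $\mu(\{v_i\})$. The other points of $F_i$ lie in a strip of width $\lesssim h_0\leq h_i$, and their contribution is
$$
\lesssim h_i\int_{\R^{n-2}}(h_i^2+\|y\|^2)^{\frac{1-n}2}\,dy\lesssim 1.
$$

In both situations, the second largest weight is at most a constant multiple of the smallest one. Since there are $n+1\geq 3$ weights, some choice of them is impossible.

\medskip\noindent{\bf Case 2.} \emph{$m\geq 2$ and $q<1$.}

Let $\supp\mu=\{\pm e_1,\ldots,\pm e_n\}$, so that $K=K'\times[-b,a]$ for a box $K'\subset e_n^\bot$. For the facet $F$ with normal $v$,
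\begin{equation}
\label{facet}
\mu(\{v\})=\int_{\UU_K}V_K(\xi)^{q-1}\,\frac{\HH^{m-1}(F\cap\xi)}{\|\Pi_\xi v\|}\,d\xi.
\end{equation}
To see this, apply \eqref{duality} to thin slabs around ${\rm aff}\,F$, first with continuous test functions whose support in $\R^n$ is compact and misses $o$. One may pass to the limit since $\|\Pi_\xi v\|^{-1}$ is integrable for $m\geq 2$. The result is an identity of measures on $({\rm aff}\,F)\times{\rm G}(n,m)$, and \eqref{facet} follows.

For an $m$-dimensional convex body $Q$ with volume $|Q|$ and surface area $\Sigma(Q)$, let
$$
\Theta(Q)=|Q|^{q-1}\Sigma(Q)=\Sigma(Q)^q\left(\Sigma(Q)/|Q|\right)^{1-q}.
$$
A facet of $K\cap\xi$ carries at most half of its surface area, so \eqref{facet} yields
\begin{equation}
\label{two}
\mu(\{e_n\})\leq\int_{\UU_K}\frac{\Theta(K\cap\xi)}{\|\Pi_\xi e_n\|}\,d\xi,\qquad
\mu(S^{n-1}\setminus\{e_n\})\geq\frac12\int_{\UU_K}\Theta(K\cap\xi)\,d\xi.
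\end{equation}
We show that the first integral is at most a constant multiple of the second. Write $\xi=\xi(\zeta,tu)$ with a unit vector $u\in\zeta$. The range $t\geq 1$ is harmless, as $\|\Pi_\xi e_n\|\geq 1/\sqrt2$ there. For $t\leq 2$, the value $\Theta(K\cap\xi)$ is comparable to $\Theta(Q_t)$, where
$$
Q_t=\{y\in K'\cap\zeta:-b\leq t\langle u,y\rangle\leq a\}.
$$
If $0<t\leq 1\leq s\leq 2$, then $Q_s\subset Q_t\subset\frac2tQ_s$. A body $Q$ of inradius $r$ satisfies $1/r\leq\Sigma(Q)/|Q|\leq m/r$. Hence $\Theta(Q_t)\lesssim t^{-(m-1)\max\{q,0\}}\Theta(Q_s)$ whenever these sets are $m$-dimensional. As $m\geq 2$ and $q<1$, we get
$$
\int_0^1t^{m-2}\Theta(Q_t)\,dt\lesssim\int_1^2\Theta(Q_s)\,ds.
$$
Integrating over $u$ and $\zeta$, and using \eqref{chart} and \eqref{two}, we conclude that $\mu(\{e_n\})\lesssim\mu(S^{n-1}\setminus\{e_n\})$. So there is no solution if the weight of $e_n$ is large enough.
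\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In (i), necessity follows from (F1) and (F3). Sufficiency follows from Proposition~\ref{extremal} with $C=\R^n$. If $p=m=1$, then the body obtained there has $\tA_{1,q,1}(K,\cdot)\leq\mu$, so it lies in $\Koo$ by Proposition~\ref{forced}, and \eqref{sol-small} holds. Part (ii) is Theorem~\ref{character} with $d=n$ if $p>mq$, and Proposition~\ref{degree} if $p<mq$. Part (iii) is Proposition~\ref{p-one}.
\end{proof}

\end{document}
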